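# Eventual positivity of characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\chi$ be a character of a compact connected Lie group and let $f$ be a virtual character. We give a necessary and sufficient condition for $\chi^Nf$ to be a true character for some $N$. The condition consists of finitely many polynomial inequalities, so the problem is decidable. For tori it reduces to theorems of Pólya and Handelman.

We also solve the corresponding problem for multiplication by $p_1$ in the basis of Jack symmetric functions. For a fixed degree and a rational Jack parameter, the least exponent $N$ is bounded by a power of the height of $f$, and from degree 12 on the problem is coNP-complete. This covers the order on the Grothendieck group of the infinite symmetric group.

## 1. The main result

Standard facts on compact groups can be found in [4], and on symmetric functions in [16].

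Let $G$ be a compact connected Lie group with maximal torus $T$, and put $\mathfrak a=i\operatorname{Lie}T$. Let $R(G)$ be the real span of the irreducible characters. We write $f\ge0$ if all coefficients of $f\in R(G)$ are non-negative. The elements of $R(G)$ are Laurent polynomials on the complexified torus. In particular they are functions on $\exp\mathfrak a$, where every irreducible character is strictly positive.

Fix a non-zero finite-dimensional unitary representation $V$ with character $\chi$. We call $f\in R(G)$ *eventually positive* if $\chi^Nf\ge0$ for some $N$, and hence for all larger $N$. The problem is to describe all such $f$.

To every $\xi\in\mathfrak a$, including $\xi=0$, we attach:

- its centralizer $L\subset G$, which is connected;
- the eigenspace $E\subset V$ of the largest eigenvalue of $\xi$, and its orthogonal complement $E'$;
- the normal subgroup $K\subset L$ of the elements $k$ that act on $E$ by a scalar $\varepsilon(k)$.

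Since $L$ is connected, an irreducible representation of $L$ restricts to a multiple of a single irreducible representation $\kappa$ of $K$. We call $\kappa$ its *type*. Restricting $f$ to $L$ and grouping the constituents by type, we write $f=\sum_\kappa f_\kappa$ with $f_\kappa\in R(L)$.

Write $\kappa\prec\kappa'$ if $\kappa'$ occurs in $\kappa\otimes(E'\otimes\varepsilon^{-1})^{\otimes j}$ for some $j\ge1$. The minimal elements of $\{\kappa:f_\kappa\ne0\}$ are called the *leading types* of $f$ at $\xi$.

**Theorem A.** *For $f\in R(G)$ the following conditions are equivalent:*

1. *$\chi^Nf\ge0$ for some $N$;*
2. *for every $\xi\in\mathfrak a$ and every leading type $\kappa$ at $\xi$, the function $f_\kappa$ is strictly positive on $\exp\mathfrak a$.*

*Only finitely many functions occur in (2). There is an algorithm that decides (1), given the root datum of $G$, the character $\chi$, and an element $f$ with rational coefficients.*

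For a torus and $\chi=x_1+\dots+x_n$ the question goes back to Pólya [21]; see [5] for polynomials with zeros. Handelman took up the problem for compact groups in connection with product type actions, and solved it for tori [8], [9]. For non-abelian groups he described the traces of the fixed point algebras, proved ratio limit theorems, and studied the order under additional hypotheses on $\chi$ [10–12]. For irreducible $\chi$, Lecouvey and Tarrago [15] parametrized the extreme harmonic functions by the dominant part of the weight polytope. We know of no earlier criterion or algorithm covering all $\chi$ and $f$ for a non-abelian group. Theorem A does not treat disconnected groups, and its proof gives no bound on $N$.

The same question can be asked for symmetric functions, with $p_1$ in place of $\chi$. For Schur functions it asks for the cone of true representations in the Grothendieck group of the infinite symmetric group. Vershik and Kerov [23] determined this cone by means of semifinite characters; see also [24]. Theorem B in Section 7 gives a criterion for all Jack bases, and its Schur case should be regarded as a form of their result.

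That criterion involves an infinite-dimensional simplex, so it is not evidently effective. Indeed, weak inequalities between symmetric functions in arbitrarily many variables lead to undecidable problems [1], [6]. Theorem C shows that eventual positivity is nevertheless decidable, bounds the exponent, and determines the complexity. As far as we know, this is new even for Schur functions.

Section 2 places the problem in the setting of branching graphs, and Section 3 gives examples. Sections 4 and 5 contain the two ingredients of Theorem A: a reduction to the group $L$, and estimates for ratios of multiplicities. The proof is completed in Section 6. Theorems B and C are stated in Section 7 and proved in Sections 8 and 9.

## 2. The positive cone of a branching graph

Consider the graded graph whose vertices at each level are the irreducible characters of $G$. Join $\mu$ to $\lambda$ at the next level by $[\chi\mu:\lambda]$ edges, where the brackets denote a multiplicity. The eventually positive elements are those which become positive in the inductive limit of the groups spanned by the levels. The Young graph arises in the same way from multiplication by $p_1$.

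If $f=\sum c_\mu\mu$, then the coefficient of a distant vertex $\lambda$ is
$$\sum_\mu c_\mu\dim(\mu,\lambda),\tag{2.1}$$
where $\dim(\mu,\lambda)$ counts paths. In a rooted graph one divides (2.1) by the number of paths from the root and passes to the Martin boundary. By compactness, an element that is strictly positive on the boundary is eventually positive.

The difficulty lies at the boundary points where $f$ vanishes. Near such a point the terms of (2.1) have different orders of magnitude, depending on how $\lambda$ approaches the point. We show that the terms of leading type dominate along every approach.

## 3. Examples: tori, regular characters, and the group $U(3)$

For $G=T$ the space $E$ corresponds to a face of the Newton polytope of $\chi$. The types are the cosets of the lattice generated by the differences of the weights in that face. Theorem A is then a form of Handelman's criterion.

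**Corollary 3.1.** *Suppose that every vertex of the weight polytope of $V$ is a regular weight. Then $f$ is eventually positive if and only if its restriction to $T$ is.*

*Proof.* For every $\xi$, the space $E$ contains a regular weight. Hence every root subalgebra $\mathfrak{sl}_2$ of $L$ acts non-trivially on $E$, and the ideal $\operatorname{Lie}K$ is central. For $k\in K$ the commutators $[l,k]$, $l\in L$, form a connected subset of the finite group $K^0\cap[L,L]$. So $K$ is central in $L$, and $K\subset T$. Thus condition (2) is the same for $G$ and for $T$. ∎

In general the torus does not suffice. Let $G=U(3)$, $V=\mathbb C^3$, and
$$f=s_{22}-s_{211}=x_1^2x_2^2+x_1^2x_3^2+x_2^2x_3^2 .$$
The restriction of $f$ to $T$ is a true character. For $\xi=\operatorname{diag}(1,0,0)$ we have $L=K=U(1)\times U(2)$, and the leading type $x_1^2s_{11}(x_2,x_3)$ has coefficient $-1$. Accordingly, $s_{(N+2,1,1)}$ has coefficient $-1$ in $\chi^Nf$ for every $N$.

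## 4. Types and the reduction to a Levi subgroup

We first make $V$ homogeneous. Replace $G$ by $G\times U(1)$, and let the circle act on $V$ by scalar multiplication. The weight of this circle is called the *degree*, so $\chi$ has degree 1 and $f$ has degree 0.

The map $k\mapsto(k,\varepsilon(k)^{-1})$ identifies $K$ with the kernel of $L\times U(1)$ on $E$. It preserves the components $f_\kappa$ and the relation $\prec$. From now on $L$ includes the circle, $K$ is the kernel of $L$ on $E$, and $\varepsilon=1$. We shift $\xi$ so that its largest eigenvalue is 0.

The subgroup $\exp(i\mathbb R\xi)$ is central in $K$, and $\xi$ is negative definite on $E'$. Hence $\prec$ is a strict partial order.

Let $\chi_E$ and $\chi'$ be the characters of $E$ and $E'$, and put $e=\dim E$. Let $D$ be the character of $\bigwedge^eE$, and let $\delta$ be its weight. The representation $E$ of $L/K$ is faithful, and $E^*=\bigwedge^{e-1}E\otimes D^{-1}$. Therefore:

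> **(4.1)** If $Z$ is a representation of $L/K$, then for all large $m$ the product $Z\otimes D^m$ is contained in a direct sum of tensor powers of $E$.

**Lemma 4.1.** *In Theorem A, condition (1) implies condition (2).*

*Proof.* Let $\kappa$ be leading. Multiplication by $\chi_E$ preserves types, and multiplication by $\chi'$ raises them. Hence $(\chi^Nf)_\kappa=\chi_E^Nf_\kappa$. This element is non-zero because $R(L)$ is a domain, and its coefficients are non-negative by (1). So it is strictly positive on $\exp\mathfrak a$, and the same holds for $f_\kappa$. ∎

Let $\Delta\subset\mathfrak a^*$ be the convex hull of the weights of $V$.

**Lemma 4.2.** *Let $p\in\Delta$ be dominant, and let $F$ be the face of $\Delta$ containing $p$ in its relative interior. There are $\xi\in\mathfrak a$ and $g\in R(L)$ of degree 0 with the following properties.*

1. *$E$ is the sum of the weight spaces of $V$ with weights in $F$.*
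2. *$[\chi^Nf:\lambda]_G=[\chi^Ng:\lambda]_L$ for all $N$ and all dominant weights $\lambda$ of $G$.*
3. *$g=\sum_{\kappa\ \mathrm{leading}}f_\kappa+r$, where the type of every constituent of $r$ lies strictly above some leading type.*

*Proof.* Choose $\xi$ whose maximum on $\Delta$ is attained exactly on $F$, and average it over the stabilizer of $F$ in the Weyl group. This gives (1).

Let $\alpha$ be a positive root. If $\langle p,\alpha^\vee\rangle=0$, then $s_\alpha$ stabilizes $F$, so $\alpha(\xi)=0$. If $\langle p,\alpha^\vee\rangle>0$, then $p(\xi)\ge(s_\alpha p)(\xi)$ gives $\alpha(\xi)\ge0$. Thus $\xi$ is dominant, and $\alpha(\xi)>0$ implies $\langle p,\alpha^\vee\rangle>0$.

Let $\mathfrak u$ be the sum of the root spaces $\mathfrak g_{-\alpha}$ with $\alpha(\xi)>0$, and put
$$g=f\prod_{\alpha(\xi)>0}(1-e^{-\alpha})=f\sum_j(-1)^j\operatorname{ch}{\textstyle\bigwedge^j}\mathfrak u .$$
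By Weyl's formula, both sides of (2) equal the coefficient of $e^\lambda$ in $\chi^Nf\prod_{\alpha>0}(1-e^{-\alpha})$.

If $\alpha(\xi)>0$, then some weight $\mu$ of $E$ has $\langle\mu,\alpha^\vee\rangle>0$, and so $\mathfrak g_{-\alpha}E\ne0$. The kernel of the $L$-map $\mathfrak u\to\operatorname{Hom}(E,E')$ is a sum of root spaces, hence zero. As a $K$-module, $\bigwedge^j\mathfrak u$ is therefore contained in a multiple of $E'^{\otimes j}$. The terms with $j\ge1$ raise types, which proves (3). ∎

## 5. The asymptotics of multiplicities

In this section $N$ runs over an infinite set of integers, and $\lambda_N$ are dominant weights with $\lambda_N/N\to p$. We take $\xi$ from Lemma 4.2 and work with representations of $L$.

For $y\in R(L)$ of degree $k$ and $N\ge k$, put
$$\Phi_N(y)=[\chi^{N-k}y:\lambda_N]_L ,$$
and extend by linearity. Then $\Phi_N(\chi y)=\Phi_N(y)$, and $\Phi_N(y)\ge0$ if $y\ge0$. The notation $a_N=o(b_N)$ means that $|a_N|\le\epsilon_Nb_N$ for large $N$, with $\epsilon_N\to0$. We allow $b_N=0$.

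**Lemma 5.1.** *For fixed $y\ge0$ we have $\Phi_N(\chi'y)=o(\Phi_N(y))$.*

*Proof.* Let $y$ have degree $k$, and put $n=N-k$. Expand
$$\chi^ny=\sum_j\binom nj\chi_E^{\,n-j}\chi'^{\,j}y,\qquad \chi^{n-1}\chi'y=\sum_j\frac jn\binom nj\chi_E^{\,n-j}\chi'^{\,j}y .$$
Every weight of the $j$-th term takes a value at most $-cj+O(1)$ at $\xi$, with $c>0$. Since $p\in F$, we have $\lambda_N(\xi)=o(N)$. So only terms with $j=o(N)$ can contain $\lambda_N$. ∎

The next lemma uses the standard method of locating highest weights by Casimir operators.

**Lemma 5.2.** *Let $O$ be a neighborhood of $p$. Let $Z_k$ be the character of the sum of the isotypic components of $E^{\otimes k}$ with highest weights in $kO$. There is $k_0$ such that for every $k\ge k_0$ and every $y\ge0$,*
$$\Phi_N(Z_ky)\ge\tfrac12\Phi_N(y)\qquad\text{for all large }N .$$

*Proof.* We may assume that $y$ is the character of an irreducible representation $Y$, and we need only consider $N$ with $\Phi_N(y)>0$. Put $n=N-\deg y$. Let $\Pi$ be the projection of $V^{\otimes n}\otimes Y$ onto its $\lambda_N$-isotypic component, and let $\tau_N(A)=\operatorname{tr}(\Pi A)/\operatorname{tr}\Pi$.

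The state $\tau_N$ is invariant under permutations of the factors $V$. If $Z$ is a subrepresentation of the first $k$ factors, then the value of $\tau_N$ on the projection onto $Z$ is $\Phi_N(Zy)/\Phi_N(y)$. In particular, $\tau_N$ defines a random highest weight $\mu$ of $V^{\otimes k}$.

Let $h$ be a homogeneous polynomial of degree $s$ on $\mathfrak a^*$, invariant under the Weyl group $W_L$. By Chevalley's theorem it extends to an $L$-invariant symmetric tensor. The image $\hat h$ of this tensor in the enveloping algebra is central. On the module with highest weight $\nu$ it acts by $h(\nu)+O((1+|\nu|)^{s-1})$.

Let $B$ be the image of the same tensor in $\operatorname{End}(V^{\otimes s})$. On $V^{\otimes n}\otimes Y$ we have, in operator norm,
$$\hat h=\sum_{i_1,\dots,i_s\ \text{distinct}}B_{i_1\dots i_s}+O(n^{s-1}).$$
Applying $\tau_N$ gives $\tau_N(B_{1\dots s})\to h(p)$. The same expansion on $V^{\otimes k}$ then gives
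$$\mathbb E\,h(\mu/k)=h(p)+O(1/k)+o(1)\qquad(N\to\infty),$$
where the constant in $O(1/k)$ depends neither on $N$ nor on $y$.

By linearity this also holds for $h(x)=\prod_{w\in W_L}|x-wp|^2$, where the norm is invariant. This polynomial is non-negative and vanishes at $p$. It is bounded away from zero on the $L$-dominant points of $\Delta\setminus O$. Hence there is $k_0$ such that, for $k\ge k_0$ and large $N$, we have $\mu\in kO$ with probability at least $3/4$.

Finally, $\chi^k-\chi_E^k\le k\chi'\chi^{k-1}$. By Lemma 5.1, the complement of $E^{\otimes k}$ in $V^{\otimes k}$ has weight $o(1)$. ∎

The next statement is of a kind familiar from the theory of reductive monoids; compare [12], [22]. We deduce it from the Parthasarathy–Ranga Rao–Varadarajan theorem [14], [18]: if $\mu$ and $\nu$ are extremal weights of two irreducible modules, then their tensor product contains an irreducible module with extremal weight $\mu+\nu$.

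**Lemma 5.3.** *If $O$ is small enough and $k$ is large enough, then $Z_k\le C_kD\chi_E^{\,k-e}$ for some constant $C_k$.*

*Proof.* The highest weights of all tensor powers of $E$ form a semigroup $S$. Let $X$ be the lattice generated by the weights of $E$, which is the weight lattice of $L/K$. Let $\mathcal C$ be the rational polyhedral cone of the $L$-dominant elements of $\mathbb R_{\ge0}F$.

Every vertex of $F$ is an extremal weight of a summand of $E$. By the theorem just quoted, every $L$-dominant sum of vertices belongs to $S$. Hence the cone $\mathcal C$ is generated by finitely many elements of $S$. It follows that $\mathcal C\cap X\subset\mathcal B+S$ for a finite set $\mathcal B\subset\mathcal C\cap X$.

The elements of $\mathcal B$ are highest weights of representations of $L/K$. By (4.1) there is $m$ with $\mathcal B+m\delta\subset S$. Therefore
$$(\mathcal C\cap X)+m\delta\subset S .$$

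The weight $\delta$ lies in the span of $F$ and is orthogonal to the coroots of $L$. The point $p$ lies in the relative interior of $\mathbb R_{\ge0}F$. So for small $O$ and large $k$, every highest weight $\mu$ of $Z_k$ satisfies $\mu-(m+1)\delta\in\mathcal C$. Then $\mu-\delta$ belongs to $S$ and has degree $k-e$. ∎

**Proposition 5.4.** *There is $c>0$ such that for every $y\ge0$,*
$$\Phi_N(Dy)\ge c\,\Phi_N(y)\qquad\text{for all large }N .$$

*Proof.* Fix $O$ and $k$ for which Lemmas 5.2 and 5.3 both hold. Then
$$\tfrac12\Phi_N(y)\le\Phi_N(Z_ky)\le C_k\Phi_N(D\chi^{k-e}y)=C_k\Phi_N(Dy).\qquad∎$$

**Corollary 5.5.** *If $A$ and $B$ are irreducible of types $\kappa\prec\kappa'$, then $\Phi_N(B)=o(\Phi_N(A))$.*

*Proof.* For some $j\ge1$ the space $Z=\operatorname{Hom}_K(A\otimes E'^{\otimes j},B)$ is non-zero. It is a representation of $L/K$, and the evaluation map shows that $B\le ZA\chi'^{\,j}$. Take $m$ from (4.1). For large $N$,
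$$\Phi_N(B)\le c^{-m}\Phi_N(D^mZA\chi'^{\,j})\le\mathrm{const}\cdot\Phi_N(A\chi'^{\,j}).$$
Now apply Lemma 5.1. ∎

## 6. Harmonic functionals and the proof of Theorem A

We keep the notation of Section 5.

**Lemma 6.1.** *A unital homomorphism $\psi:R(L/K)\to\mathbb R$ that is non-negative on the irreducible characters is evaluation at a point of $\exp\mathfrak a$.*

*Proof.* The representation ring of the maximal torus of $L/K$ is integral over $R(L/K)$. So $\psi$ is evaluation at a point $t$ of the complexified torus.

Apply $\psi$ to the Schur functors of $E$. All Schur polynomials are then non-negative at the eigenvalues of $t$ on $E$. By the theorem of Aissen, Schoenberg and Whitney [2], finitely many complex numbers with this property are real and non-negative. Thus all weights of $E$ are positive at $t$, and these weights generate $X$. ∎

The eigenvalue argument in the next proof is that of the ring theorem of Vershik and Kerov; see also [8], [24].

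**Lemma 6.2.** *Let $y\in R(L)$ be strictly positive on $\exp\mathfrak a$, and suppose that all its constituents have the same type. Let $h$ be the sum of these constituents. Then there is $c'>0$ such that $\Phi_N(y)\ge c'\Phi_N(h)$ for all large $N$.*

*Proof.* Let $R^+$ be the ring spanned by the constituents of the powers $\chi_E^k$, $k\ge0$. Let $J$ be the $R^+$-module spanned by the constituents of the products $h\chi_E^k$. Denote by $\mathcal H$ the set of non-negative functionals $\varphi$ on $J$ such that
$$\varphi(\chi_Ez)=\varphi(z)\quad(z\in J),\qquad\varphi(h)=1 .$$
This set is convex, compact and metrizable.

Let $\varphi$ be an extreme point of $\mathcal H$. If $0\le Z\le\chi_E^k$, then $\varphi(Z\,\cdot)$ and $\varphi-\varphi(Z\,\cdot)$ are both non-negative and $\chi_E$-invariant. Hence $\varphi(Zz)=\psi(Z)\varphi(z)$ for a non-negative homomorphism $\psi$ of $R^+$. Note that $0\le\psi(D)\le1$.

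Suppose that $\psi(D)>0$. By (4.1), $\psi$ extends to $R(L/K)$, so it is evaluation at some $a\in\exp\mathfrak a$. Let $A,B\in J$ be irreducible. They have the same type $\kappa$, so by Clifford theory $A=\kappa\otimes A_0$ and $B=\kappa\otimes B_0$, with $L$ acting projectively on each factor. Exchanging $A_0$ and $B_0$ gives
$$A\otimes\operatorname{Hom}_K(A,B)\cong B\otimes\operatorname{End}_K(A).$$
Multiply this identity by a large power of $D$, and apply both $\varphi$ and evaluation at $a$. We get $\varphi(A)/A(a)=\varphi(B)/B(a)$. Thus $\varphi$ is a positive multiple of evaluation at $a$, and $\varphi(y)>0$.

Now suppose that the lemma fails. If $\Phi_N(h)=0$, then $\Phi_N(y)=0$. So along a subsequence we have $\Phi_N(h)>0$, and $\Phi_N/\Phi_N(h)$ converges on $J$ to a functional $\varphi_0$ with $\varphi_0(y)\le0$.

By Lemma 5.1, $\varphi_0\in\mathcal H$. By Choquet's theorem, $\varphi_0$ is the barycenter of a probability measure $\mathsf M$ on the extreme points. Proposition 5.4, applied to $(\chi_E^e-D)^nh\ge0$, gives
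$$\int\psi(D)\,(1-\psi(D))^n\,d\mathsf M\ \ge\ c\int(1-\psi(D))^n\,d\mathsf M\qquad(n\ge0).$$
Letting $n\to\infty$, we find that $\mathsf M\{\psi(D)=0\}=0$. Hence $\varphi_0(y)>0$, a contradiction. ∎

*Proof of Theorem A.* One implication is Lemma 4.1. Suppose that (2) holds and (1) fails. For every $N$ choose $\lambda_N$ with $[\chi^Nf:\lambda_N]<0$. Along a subsequence, $\lambda_N/N$ converges to a dominant point $p\in\Delta$. With $\xi$ and $g$ from Lemma 4.2, we have $\Phi_N(g)<0$.

For each leading type $\kappa$, let $h_\kappa$ be the sum of the constituents of $f_\kappa$. By Lemma 4.2(3), Lemma 6.2 and Corollary 5.5, for some $c'>0$ and all large $N$,
$$\Phi_N(g)\ge\sum_{\kappa\ \mathrm{leading}}(c'-o(1))\,\Phi_N(h_\kappa)\ge0 .$$
This contradiction proves (1).

It remains to describe the algorithm. The pair $(L,E)$ depends only on the signs at $\xi$ of the roots and of the differences of weights of $V$. So finitely many rational $\xi$ suffice.

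Every element of $K$ is conjugate in $L$ to an element of $K\cap T$. Hence a representation of $L$ is trivial on $K$ exactly when all its weights lie in $X$. By decomposing tensor products we can therefore decide whether $\operatorname{Hom}_K(A\otimes E'^{\otimes j},B)\ne0$. The eigenvalues of $\xi$ on $A$ and $B$ bound the relevant $j$. Thus the components $f_\kappa$ and the leading types are computable. Strict positivity of a Laurent polynomial on the positive orthant is decidable by Tarski's theorem [3]. ∎

## 7. The positive cone of the Jack graph

Fix $\theta>0$. Let $P_\mu$ be the Jack symmetric functions with parameter $1/\theta$ in the notation of [16]; for $\theta=1$ they are the Schur functions. Let
$$f=\sum_{|\mu|=d}c_\mu P_\mu\ne0,\qquad d\ge1,\qquad H=2+\max_\mu|c_\mu| .$$
We call $f$ *eventually positive* if $p_1^Nf$ has non-negative Jack coefficients for some $N$.

The Thoma simplex $\Omega$ consists of the pairs $\omega=(\alpha,\beta)$ of non-increasing non-negative sequences with $\gamma=1-\sum\alpha_i-\sum\beta_j\ge0$. It is compact in the product topology. Symmetric functions define continuous functions on $\Omega$ by
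$$p_1=1,\qquad p_r=\sum\alpha_i^r+(-\theta)^{r-1}\sum\beta_j^r\quad(r\ge2),$$
see [13, Lemma 5.2]. We call $\omega$ *non-degenerate* if $P_\mu(\omega)>0$ for all $\mu$ with $|\mu|=d$.

For variables $a=(a_1,\dots,a_k)$ and $b=(b_1,\dots,b_l)$, make the substitution
$$p_r\mapsto\sum a_i^r+(-\theta)^{r-1}\sum b_j^r+p_r\qquad(r\ge1).$$
It sends $P_\mu$ to $\sum_\kappa P_{\mu/\kappa}(a|b)\,P_\kappa$ and $f$ to $\sum_\kappa f_\kappa(a|b)\,P_\kappa$. A diagram $\kappa$ is *$(k,l)$-leading* if it is minimal under inclusion among those with $f_\kappa\not\equiv0$.

**Theorem B.** *The function $f$ is eventually positive if and only if the following two conditions hold.*

- **(a)** *For $1\le k+l\le2d$ and every $(k,l)$-leading $\kappa$, we have $f_\kappa(a|b)>0$ whenever all $a_i,b_j>0$.*
- **(b)** *We have $f(\omega)>0$ at every non-degenerate point $\omega\in\Omega$.*

**Theorem C.** *Let $\theta$ be rational, and let the coefficients $c_\mu$ be integers, written in binary.*

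1. *Eventual positivity is decidable, with $\theta$ and $d$ as part of the input.*
2. *There is $C=C(d,\theta)$ such that, if $f$ is eventually positive, then $p_1^Nf$ has non-negative coefficients for all $N\ge H^C$.*
3. *For fixed $\theta$ and $d$ the problem is in coNP. It is coNP-complete if $d\ge12$.*

We need three known facts about the shifted Jack polynomials $P^*_\mu$. From here on, all constants depend only on $d$ and $\theta$.

First, let $\dim(\mu,\lambda)\ge0$ be the coefficient of $P_\lambda$ in $p_1^{|\lambda|-|\mu|}P_\mu$. It is positive exactly when $\mu\subset\lambda$. For $n=|\lambda|$, Okounkov and Olshanski [20, (5.2)] proved that
$$P^*_\mu(\lambda)=n(n-1)\cdots(n-|\mu|+1)\,\frac{\dim(\mu,\lambda)}{\dim(\varnothing,\lambda)} .\tag{7.1}$$
Thus the coefficient of $P_\lambda$ in $p_1^{n-d}f$ has the sign of $f^*(\lambda)=\sum c_\mu P_\mu^*(\lambda)$.

Second, Okounkov's tableau formula [19], recalled in [13, (6.2)], gives
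$$P^*_\mu(\lambda)=\sum_\nu\psi_{\mu/\nu}\prod_{(i,j)\in\mu/\nu}\bigl(\lambda_1-(j-1)+\theta(i-1)\bigr)\;P^*_\nu(\lambda_2,\lambda_3,\dots).\tag{7.2}$$
Here $\mu/\nu$ runs over the horizontal strips, and $\psi_{\mu/\nu}>0$ is defined by $P_{\mu/\nu}(a_1)=\psi_{\mu/\nu}a_1^{|\mu/\nu|}$.

Third, Kerov, Okounkov and Olshanski [13, Theorem 7.1] attach to each diagram $\lambda$ with $n$ boxes a point $\omega_\lambda\in\Omega$. It has $\alpha_1\le\lambda_1/n$ and $\beta_1\le\lambda_1'/n$, and
$$n^{-d}P^*_\mu(\lambda)=P_\mu(\omega_\lambda)+O(n^{-1/2})\qquad(|\mu|=d),\tag{7.3}$$
uniformly in $\lambda$.

## 8. Deleting long rows and columns

The error in (7.3) is absolute. Near the zeros of $f$ we need an estimate with relative error. Denote by $\mu^{kl}$ the diagram $\mu$ with its first $k$ rows and first $l$ columns deleted.

**Lemma 8.1.** *The polynomial $P_{\mu/\kappa}(a|b)$ has non-negative coefficients. It vanishes unless $\kappa\supset\mu^{kl}$, and it is non-zero for $\kappa=\mu^{kl}$. The $(k,l)$-leading diagrams are the minimal elements of $\{\mu^{kl}:c_\mu\ne0\}$.*

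*Proof.* The automorphism $p_r\mapsto(-\theta)^{r-1}p_r$ sends $P_\mu$ to a positive multiple of the Jack function with index $\mu'$ and with $\theta$ replaced by $1/\theta$ [16, VI.10]. Hence $P_{\mu/\kappa}(a|b)$ is a sum of monomials with positive coefficients. The sum runs over the ways of passing from $\mu$ to $\kappa$ by removing $k$ horizontal strips and then $l$ vertical strips. Every such removal leaves a diagram containing $\mu^{kl}$.

The lexicographically largest exponent comes from removing the largest possible strip at each step. It equals
$$\bigl(\mu_1,\dots,\mu_k,(\mu_1'-k)_+,\dots,(\mu_l'-k)_+\bigr),$$
and the diagram that remains is $\mu^{kl}$. This exponent and $\mu^{kl}$ together determine $\mu$. So the polynomials $P_{\mu/\kappa}(a|b)$ with $\mu^{kl}=\kappa$ are linearly independent, which gives the last assertion. ∎

**Lemma 8.2.** *Let $\rho$ be obtained from $\lambda$ by deleting the first row $k$ times and the first column $l$ times, in any order, where $k+l\le2d$. Suppose that the deleted rows and columns have lengths $a_i,b_j\ge\ell\ge1$. Then for $|\mu|=d$,*
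$$P^*_\mu(\lambda)=\sum_\kappa\bigl(1+O(1/\ell)\bigr)\,P_{\mu/\kappa}(a|b)\,P^*_\kappa(\rho).\tag{8.1}$$
*Moreover, if $\kappa\subset\tilde\kappa$ and $|\tilde\kappa|\le d$, then*
$$0\le P^*_{\tilde\kappa}(\rho)\le C\,|\rho|^{|\tilde\kappa|-|\kappa|}P^*_\kappa(\rho).\tag{8.2}$$

*Proof.* Each linear factor in (7.2) equals $\lambda_1(1+O(1/\ell))$. This proves (8.1) for one row, and for all $|\mu|\le d$. The automorphism used in Lemma 8.1 fixes $p_1$, so by (7.1) it gives the same statement for one column. Iterating, we obtain (8.1).

Inequality (8.2) follows from (7.1) and $\dim(\kappa,\rho)\ge\dim(\kappa,\tilde\kappa)\dim(\tilde\kappa,\rho)$. ∎

All $P_\mu$ are positive at the point $\alpha=\beta=0$ [16, VI.10]. By (7.3) and continuity, we can choose $\eta>0$, with $1/\eta$ an integer, such that
$$\rho\neq\varnothing,\quad\rho_1,\rho_1'\le\eta|\rho|\quad\Longrightarrow\quad P^*_\mu(\rho)\ge\eta|\rho|^d\quad(|\mu|=d).\tag{8.3}$$
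We call such diagrams $\rho$ *diffuse*.

Let $\Omega(M)$ be the compact set of points at which $P_\mu\ge1/M$ for all $|\mu|=d$. Define $u(M)$ and $v(M)$ as the largest numbers not exceeding 1 such that:

- all the polynomials $f_\kappa$ in (a) are at least $u(M)$ on the cube $[1/M,1]^{k+l}$;
- $f\ge v(M)$ on $\Omega(M)$.

Conditions (a) and (b) say that $u(M)>0$ and $v(M)>0$ for all $M$.

**Proposition 8.3.** *There are constants $C_1,C_2$ with the following property. Assume (a), and put*
$$M_0=1,\qquad M_{j+1}=\bigl\lceil C_1HM_j/u(M_j/\eta)\bigr\rceil .$$
*If $M\ge C_2M_{2d}^d$ and $v(M)>0$, then $f^*(\lambda)\ge0$ whenever $|\lambda|\ge C_2(HM/v(M))^2$.*

*Proof.* Let $n=|\lambda|$; the hypothesis gives $n\ge M_{2d}$. Put $\lambda^{(0)}=\lambda$, and obtain $\lambda^{(j+1)}$ from $\lambda^{(j)}$ by deleting the longer of its first row and first column. Stop at the first $j$ for which one of the following holds:

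- $|\lambda^{(j)}|<n/M_j$;
- $\lambda^{(j)}$ is diffuse;
- $j=2d$.

Put $\rho=\lambda^{(j)}$. If $j\ge1$, all the deleted lengths are at least $\ell=\eta n/M_{j-1}$, and $\ell\ge\eta C_1$.

*Case 1: $|\rho|<n/M_j$.* Here $j\ge1$. Let $k$ and $l$ be the numbers of deleted rows and columns, and put
$$\Sigma=\sum_{\kappa\ (k,l)\text{-leading}}n^{d-|\kappa|}P^*_\kappa(\rho).$$
Substitute (8.1) into $f^*(\lambda)$. By Lemma 8.1, every diagram that occurs contains a leading one.

The leading diagrams contribute at least $u(M_{j-1}/\eta)\,\Sigma$. By (8.2), the other diagrams contribute $O(H/M_j)\,\Sigma$. The errors in (8.1) contribute $O(HM_{j-1}/n)\,\Sigma$. Since $n\ge M_j$, each of the last two terms is $O(u(M_{j-1}/\eta)/C_1)\,\Sigma$. So $f^*(\lambda)\ge0$ if $C_1$ is large.

*Case 2: $|\rho|\ge n/M_j$.* If $C_1$ is large, the factors $1+O(1/\ell)$ in (8.1) exceed $1/2$. If $\rho$ is diffuse, keep only the term $\kappa=\mu$ and use (8.3). Otherwise $j=2d$, so at least $d$ rows or at least $d$ columns were deleted. Then $\mu^{kl}=\varnothing$, and we keep only the term $\kappa=\varnothing$. In both cases
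$$P^*_\mu(\lambda)\ge\mathrm{const}\cdot(n/M_{2d})^d\qquad(|\mu|=d),$$
with a positive constant. For large $C_2$, estimate (7.3) shows that $\omega_\lambda\in\Omega(M)$. Using it once more, we get $n^{-d}f^*(\lambda)\ge v(M)-O(Hn^{-1/2})\ge0$. ∎

*Proof of Theorem B.* Sufficiency follows from Proposition 8.3.

Conversely, let $p_1^Nf$ have non-negative coefficients. For any $k+l\ge1$ and any leading $\kappa$,
$$(p_1^Nf)_\kappa(a|b)=\Bigl(\sum a_i+\sum b_j\Bigr)^Nf_\kappa(a|b).$$
This is a non-zero polynomial with non-negative coefficients. So (a) holds, even without the bound on $k+l$.

Let $\omega$ be non-degenerate. If $\gamma=0$ and $\omega$ has finitely many non-zero coordinates $(a|b)$, then $\varnothing$ is leading by Lemma 8.1. Hence $f(\omega)>0$.

Otherwise $P_\lambda(\omega)>0$ for every $\lambda$. To see this, split $\omega$ into two parts $\omega'$ and $\omega''$, where $\omega''$ consists either of $\gamma>0$ or of $|\lambda|$ non-zero coordinates of one kind. The values $P_{\lambda/\kappa}(\omega')$ are non-negative, being limits of values at finite collections $(a|b)$. So $P_\lambda(\omega)\ge P_\lambda(\omega'')>0$. Since $p_1^Nf\ne0$, we again get $f(\omega)>0$. ∎

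## 9. The exponent and the complexity

From now on $\theta$ is rational and the $c_\mu$ are integers. Put
$$U=\{0\}\cup\{1/m,\,-\theta/m:\ m=1,2,\dots\},$$
and let $U_Q$ be the subset in which $m\le Q$.

Let $w=(w_0,\dots,w_d)$ be a probability vector and let $t\in U^{d+1}$. They define a point $\omega(w,t)\in\Omega$ as follows. The mass $w_i$ is divided into $m$ equal $\alpha$-coordinates if $t_i=1/m$, and into $m$ equal $\beta$-coordinates if $t_i=-\theta/m$. It is added to $\gamma$ if $t_i=0$. Thus
$$p_r(\omega(w,t))=\sum_iw_i^r\,t_i^{r-1}\qquad(r\ge2).\tag{9.1}$$

The first lemma is the classical argument for the Vandermonde map, due to Ursell, Arnold, Givental and Kostov; see [1].

**Lemma 9.1.** *For every $\omega\in\Omega$ there is a point $\omega(w,t)$ with the same values of $p_1,\dots,p_d$.*

*Proof.* Maximize $p_{d+1}$ on the compact set of points with these values. Suppose that, at the maximum, the numbers $\alpha_i$ and $-\theta\beta_j$ take $d+1$ distinct non-zero values $s_0,\dots,s_d$. Choose one coordinate for each value.

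With respect to these coordinates, the Jacobian matrix of $(\sum\alpha_i+\sum\beta_j,\,p_2,\dots,p_{d+1})$ is $(rs_i^{r-1})$, which is invertible. So $p_{d+1}$ can be increased while the other functions stay fixed, a contradiction. Hence there are at most $d$ distinct non-zero values. ∎

**Lemma 9.2.** *Let $\phi$ be a real function whose graph is semialgebraic over $\mathbb Q$. There is $C$ such that $|\phi(z)|\ge(2+|z|)^{-C}$ at every integer point $z$ with $\phi(z)\ne0$.*

*Proof.* Describe the graph by sign conditions on finitely many integer polynomials $q(z,s)$. The fiber over $z$ is a single point, so $\phi(z)$ is a root of some $q(z,\cdot)$ that is not identically zero. The coefficients of $q(z,\cdot)$ are integers bounded by a power of $2+|z|$. This bounds its non-zero roots from below. ∎

Consider the following finite version of (b).

> $(\mathrm b_{M,Q})$ We have $f(\omega(w,t))>0$ whenever $t\in U_Q^{d+1}$ and $\omega(w,t)\in\Omega(2M)$.

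**Lemma 9.3.** *There is $C$ such that, for every positive integer $M$ and every $Q\ge(HM)^C$, condition $(\mathrm b_{M,Q})$ implies $v(M)\ge1/Q$.*

*Proof.* Put $Q_0=1$ and $Q_{i+1}=(HMQ_i)^{C'}$, where $C'$ is a large constant. Choose $C$ so that $Q_{d+2}\le(HM)^C$.

By Lemma 9.1 it suffices to bound $f$ at a point $\omega(w,t)\in\Omega(M)$. Among the $d+2$ intervals $(Q_i,Q_{i+1}]$, $0\le i\le d+1$, there is one that contains none of the denominators $m$ of $t$. Obtain $t'\in U_{Q_i}^{d+1}$ from $t$ by replacing with 0 all entries that have $m>Q_{i+1}$.

By (9.1), this changes each $P_\mu$ by $O(1/Q_{i+1})$ and $f$ by $O(H/Q_{i+1})$. In particular, $\omega(w,t')\in\Omega(2M)$.

The minimum of $f(\omega(\cdot,t'))$ over the probability vectors that give points of $\Omega(2M)$ is positive by hypothesis. For each of the finitely many sign patterns of $t'$, quantifier elimination [3] shows that this minimum is a semialgebraic function of the $c_\mu$, of $M$ and of the denominators. By Lemma 9.2 it is at least $(HMQ_i)^{-C''}$, where $C''$ does not depend on $C'$. For large $C'$ we conclude that $f(\omega(w,t))\ge1/Q_{i+1}\ge1/Q$. ∎

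*Proof of Theorem C.*

(1) Condition (a) is decidable by Tarski's theorem. Suppose that it holds, and run two searches in parallel. One looks for an exponent $N$. The other runs through $t\in U^{d+1}$ and decides whether some non-degenerate point $\omega(w,t)$ has $f\le0$. By Theorem B and Lemma 9.1, exactly one of the searches succeeds.

(2) Under (a), Lemma 9.2 gives $u(M)\ge(HM)^{-C}$ for integer $M$. So the numbers $M_j$, $j\le2d$, are bounded by a power of $H$. We may therefore take $M=H^{C_3}$ in Proposition 8.3 and $Q=H^{C_4}$ in Lemma 9.3, with integer constants $C_3,C_4$.

It follows that (a) and $(\mathrm b_{M,Q})$ together imply $f^*(\lambda)\ge0$ for $|\lambda|\ge H^C$. By Theorem B, both conditions hold if $f$ is eventually positive.

(3) We have just seen that eventual positivity is equivalent to (a) together with $(\mathrm b_{M,Q})$. For fixed $d$ and $\theta$, quantifier elimination turns (a) into a fixed Boolean combination of polynomial inequalities in the $c_\mu$. The same is true of the part of $(\mathrm b_{M,Q})$ that concerns a single $t$, with $M$ and $t$ as further variables. A vector $t\in U_Q^{d+1}$ has $O(\log H)$ bits. Hence failure has a certificate that can be checked in polynomial time.

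For hardness we use multiplicities of equal coordinates as integer unknowns, as in the undecidability proof of [1]. Given positive integers $A,B,R$, it is NP-complete to decide whether
$$Ax^2+By=R\tag{9.2}$$
has a solution in positive integers [17], [7, problem AN8].

Put $q=3R+1$. To $\omega\in\Omega$ attach the probability measure
$$\nu=\sum\alpha_i\delta_{\alpha_i}+\sum\beta_j\delta_{-\theta\beta_j}+\gamma\delta_0 ,$$
so that $p_r=\int s^{r-1}\,d\nu$. Define
$$x=1+2q^2p_2-q^3p_3,\qquad y=1+\tfrac14(q^3p_3-q^2p_2),$$
$$f=\int s^2(qs-1)^2(qs-2)^2\,d\nu+(Ax^2+By-R)^2 .$$
This is a non-zero symmetric function of degree at most 12. Make it homogeneous of degree $d$ by powers of $p_1$, and clear denominators. Its Jack coefficients are computable in polynomial time, and $f\ge0$ on $\Omega$.

The integral vanishes exactly when $\beta=0$ and every non-zero $\alpha_i$ equals $1/q$ or $2/q$. At such a point, $x-1$ and $y-1$ are the multiplicities of these two values.

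If (9.2) has no solution, then $f>0$ on $\Omega$. By compactness and (7.3), $f$ is eventually positive.

If $(x,y)$ is a solution, then $(x-1)+2(y-1)<q$. So $f$ vanishes at a point with $\gamma>0$. This point is non-degenerate, and by Theorem B the function $f$ is not eventually positive. ∎
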